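\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\sx}[1]{\sigma_x^{(#1)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}

\title{Fully programmable quantum simulations with a global drive in a modulated ion trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trapped-ion simulator is simplest to operate when one field drives all of its ions alike. In a static trap, however, such a drive controls only $N-1$ of the $N(N-1)/2$ Ising couplings of $N$ ions, and existing schemes reach the rest by addressing individual ions. Here we prove that a homogeneous drive controls all of the couplings once a single global electrode switches a gradient of the radial trap frequency. The switching does not depend on the simulated model and does not act on the spins. Within the Lamb-Dicke model, every coupling matrix is obtained exactly, for any $N$ and any state of motion, even with arbitrarily weak gradients. For well-separated ions and a strong gradient we construct drives of polynomial energy that last $\Ord(N\log N)$ phonon hopping times. On an equidistant chain, models of bounded range then require a root-mean-square Rabi frequency that does not grow with $N$.
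\end{abstract}

\maketitle

The reach of a quantum simulator is set by the Hamiltonians it can be programmed to follow. In ion-crystals, spin-spin couplings are mediated by phonons and shaped by the driving fields \cite{sorensen,porras,monroe}. Complete freedom in these couplings is usually paid for with a focused beam and a separate waveform for each ion \cite{korenblit,grzesiak,fast}.

A global drive avoids this overhead. Shapira \textit{et al.} \cite{source}, building on Ref.~\cite{theory}, applied one wide multi-tone beam to a chain of $N$ ions and generated
\begin{equation}
U=\exp\Big(i\sum_{n,m=1}^N J_{n,m}\sx{n}\sx{m}\Big),\label{eqU}
\end{equation}
with couplings of the form
\begin{equation}
J_{n,m}=\sum_{j=1}^N\Phi_jO_j^{(n)}O_j^{(m)}.\label{eqStatic}
\end{equation}
Here $O_j^{(n)}$ is the participation of ion $n$ in mode $j$, and the phases $\Phi_j$ are free. They simulated a 4-site anti-periodic Ising ring, for which the best such matrix has a normalized overlap of $0.989$ with the target.

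A common shift of the $\Phi_j$ is a global phase, so Eq.~\eqref{eqStatic} has only $N-1$ parameters \cite{wu,kyprianidis}. Waveform optimization can approach this limit \cite{zhang}, and static shaping of the modes \cite{kyprianidis,espinoza} moves the accessible subspace without raising its dimension. For an isotropically random target, the best squared overlap in a given static trap therefore averages at most $2/N$. All couplings have been reached by interleaving global pulses with addressed spin flips, using $N+1$ layers \cite{richerme} or, after a numerical search, $\lceil N/2\rceil$ layers \cite{solomons}. Global control of nearest-neighbor chains is also universal given a symmetry-breaking field on the spins \cite{hu}, but that Lie-algebraic result does not supply short pulses.

Here we show that no addressed operation is needed. We keep the homogeneous drive and add one electrode waveform, which mixes the phonon modes between laser pulses and is the same for all targets. We prove that Eq.~\eqref{eqU} is then realized exactly for \emph{every} real symmetric $J$. We further construct such gates with nearly linear duration and polynomial energy.

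The physical ingredients have appeared separately. Modulated trap frequencies have been used to engineer phonon hopping \cite{bermudez,kiefer} and to couple normal modes \cite{hou}, and tapered traps have a gradient of the radial frequency \cite{rossnagel}. Electrode voltages can select single-qubit operations under a global field \cite{leibfried,seck,sutherland}. Canceling residual motion with delayed copies of a pulse is known as input shaping \cite{singer} and underlies phase-modulated gates \cite{green}. Our contribution is the exact synthesis of all couplings from these ingredients, and the bound on its cost.

We consider any linear chain of $N\ge2$ identical ions, at positions $z_n=\zeta_nd$ measured from its midpoint, with $d$ the smallest spacing. We drive one set of radial modes. In a harmonic trap these have the same vectors as the axial modes of Ref.~\cite{source}. The electrode generates the potential $z(x^2-y^2)$, which solves Laplace's equation and exerts no force on the trap axis. With $\hbar=1$ and dimensionless coordinates $[q_n,p_m]=i\delta_{n,m}$, the Hamiltonian is
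\begin{align}
H&=\frac{\omega}{2}(p^Tp+q^Tq)+q^TV(t)q+g(t)\sum_{n}\sx{n}q_n,\nonumber\\
V(t)&=-\kappa L+u(t)D.\label{eqH}
\end{align}
Here $\omega$ is the radial frequency, and $\kappa=e^2/(8\pi\varepsilon_0m_{\rm ion}\omega d^3)$ is the phonon hopping rate at distance $d$. The matrix $L$ has entries $L_{n,m}=-|\zeta_n-\zeta_m|^{-3}$ for $n\ne m$ and vanishing row sums, and $D=\mathrm{diag}(\zeta_n)$. The electrode sets $u(t)$. The drive $g(t)$, proportional to the Lamb-Dicke parameter times the multi-tone Rabi amplitude, is common to all ions. Below, ``exact'' means exact for Eq.~\eqref{eqH}, with no rotating-wave or adiabatic approximation of the motion.

We let $u(t)$ have period $\tau$, and turn the laser on only in a window of length $\tau_1$ at the start of each period, during which $u$ is constant. From now on $O$ denotes the orthogonal matrix whose columns are the modes \emph{in this window}. We assume that their frequencies $\nu_j$ are positive and distinct, and that $\tau_1\ge4\pi/\delta$, with $\delta$ the smallest gap among the $\pm\nu_j$. One tone per mode then gives mode $j$ any desired momentum kick $b_{j,l}$ in period $l$, conditioned on the collective spin $S_j=\sum_nO_j^{(n)}\sx{n}$.

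Between the windows the modes are mixed. Let $\M$ be the $2N\times2N$ symplectic matrix that propagates the positions and momenta of the modes over one period, and let $G^{(l)}$ be the upper right block of $\M^l$. Spins and motion disentangle, for every state of motion, if
\begin{equation}
\sum_lb_{j,l}\M^l=0\quad\text{for all }j.\label{eqClosure}
\end{equation}
The coupling matrix in the mode basis, $\tilde J=O^TJO$, then has the off-diagonal entries \cite{SM}
\begin{equation}
\tilde J_{j,k}=\frac12\sum_{l>l'}b_{j,l}\,b_{k,l'}\,G^{(l-l')}_{j,k}.\label{eqCouplings}
\end{equation}
In a static trap $G^{(l)}$ is diagonal, and only Eq.~\eqref{eqStatic} remains. With mixing, a kick given to mode $k$ is felt by mode $j$, which produces the missing terms $S_jS_k$. The diagonal of $\tilde J$ consists of the phases $\Phi_j$. We set it at the end of the gate, holding $u$ at its window value for a few windows per ion, with an exact version of the method of Refs.~\cite{source,theory}.

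Our first result is that \emph{every $J$ is generated exactly by $4N(N-1)$ periods and the final hold, provided that $G^{(1)}_{j,k}\ne0$ for all $j<k$.}

The construction is explicit. Let $\chi(z)=\det(z-\M)=\sum_{l=0}^{2N}\chi_lz^l$, for which $\chi_0=\chi_{2N}=1$. By the Cayley-Hamilton theorem, any delayed multiple of the sequence $\chi_l$ satisfies Eq.~\eqref{eqClosure}. To program row $j$ of $\tilde J$ we use a block of $4N$ periods, with kicks
\begin{equation}
b_{j,l}=\chi_l,\qquad b_{k,l}=\beta_k\,\chi_{l-2N+1}\quad(k>j),\label{eqBlock}
\end{equation}
and no kicks on the modes $k<j$. The sum in Eq.~\eqref{eqCouplings} then has the single term $l=2N$, $l'=2N-1$. Thus the block adds $\beta_kG^{(1)}_{j,k}/2$ to $\tilde J_{j,k}$, and these amounts can be chosen at will. It changes no off-diagonal entry in an earlier row. Treating $j=1,\dots,N-1$ in order, as in the ion-by-ion solution of Ref.~\cite{grzesiak}, fixes all off-diagonal entries, and the hold fixes the diagonal.

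The condition on $G^{(1)}$ is met by a plain square wave, with $u=u_0$ in the window and $u=0$ for a time $\tau_2$. \emph{For every chain, it holds for all $u_0$ outside a discrete set and for almost all $(\tau_1,\tau_2)$} \cite{SM}. In particular, $u_0$ may be arbitrarily small.

One may also apply the laser in the unmodified trap and the gradient in the dark. The condition then holds for almost all $(u_0,\tau_1,\tau_2)$, provided every two modes share a participating ion \cite{SM}. The four-ion harmonic chain has this property \cite{james}. Hence the anti-periodic ring of Ref.~\cite{source} is obtained with overlap $1$, as is every other Ising graph on these ions.

We now turn to the cost, since a small $G^{(1)}_{j,k}$ calls for large kicks. Let $Z=1+\zeta_N-\zeta_1$ measure the length of the chain. It equals $N$ for equidistant ions and is at most $N^{5/2}$ in a harmonic trap \cite{SM}. To a target $J$ we assign the weight
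\begin{equation}
W(J)=\max_n\sum_{m\ne n}|J_{n,m}|\left(|\zeta_n-\zeta_m|^3+\ln N\right).\label{eqW}
\end{equation}
Our second result is that \emph{there are universal constants $\epsilon,C>0$ such that, for every chain with $Z^2\kappa\le\epsilon^4\omega$, one target-independent waveform with $|u|\le C\kappa$ allows every $J$ to be generated exactly, with duration and drive energy}
\begin{equation}
T\le\frac{CN\ln Z}{\kappa},\qquad\int_0^Tg^2dt\le C\kappa N\,W(J).\label{eqCost}
\end{equation}

The waveform is an echoed gradient. In the window, $u=\kappa/\epsilon^2$ localizes each mode on one ion and separates the modes in frequency. An equal interval with the opposite gradient undoes the accumulated phases, and the phonons then hop freely for a time close to $\epsilon/\kappa$. We show that this modulation is parametrically stable and that every entry of $G^{(1)}$ is close to its dipolar value. We then replace the long sequence $\chi_l$ by $N$ patterns of length $\Ord(\ln Z)$. These close the motion almost exactly, and a single filter removes what is left \cite{SM}.

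Thus the gate time is $\Ord(N\ln N/\kappa)$ for all coupling graphs, in equidistant and harmonic chains alike. The drive is specified by $\Ord(N^2\ln N)$ real amplitudes. This is within a logarithm of the minimum, since a smooth family with fewer than $N(N-1)/2$ parameters reaches only a set of measure zero.

As an example, take an equidistant chain with couplings $|J_{n,m}|\le1$ of bounded range and arbitrary signs. This includes the anti-periodic ring of any size, which can be folded onto the chain with bonds of range two. Here $W=\Ord(\ln N)$. Our gate has $T$ of order $N\ln N/\kappa$, so the root-mean-square drive is $\Ord(\kappa)$ for all $N$. Splitting $J$ over repeated gates trades this power for time.

The extensions of Ref.~\cite{source} carry over, now without restrictions on the graph. Shifting the drive's phase between gates gives Trotterized $XY$ models with arbitrary $x$ and $y$ couplings and a transverse field. If ion $n$ sees the drive $\gamma_ng(t)$, with known $\gamma_n\ne0$, programming $J_{n,m}/(\gamma_n\gamma_m)$ removes the aberration exactly.

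Moreover, global rotations complete these gates to a universal set for $N\ge3$. Indeed, $\Pi=\sx{n}\sx{m}$ is a gate of the form \eqref{eqU}, up to a phase, and
\begin{equation}
e^{i\theta(\sigma_z^{(n)}+\sigma_z^{(m)})}=e^{i\theta\Sigma/2}\,\Pi\,e^{-i\theta\Sigma/2}\,\Pi,
\end{equation}
with $\Sigma=\sum_n\sigma_z^{(n)}$. The rotations of the pairs $(n,m)$ and $(n,m')$ by $\theta$, and of $(m,m')$ by $-\theta$, combine to a rotation of ion $n$ alone.

We remark on the scope of these results, which are analytical. The bounds in Eq.~\eqref{eqCost} require weak hopping, i.e., a large ion spacing, and their constants are not optimized. Outside this regime we prove programmability but do not bound the energy. The mode structure is assumed known, and the second result treats the switching as instantaneous. Carrier coupling, anharmonicity, higher Lamb-Dicke orders and decoherence are not part of Eq.~\eqref{eqH}, and will limit an experiment.

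In conclusion, we have shown that the limit of $N-1$ programmable couplings comes from the static trap and not from the homogeneity of the drive. One modulated electrode raises this number to $N(N-1)/2$, with exact and efficient pulses, while all spins see the same field at all times.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material}
\end{center}

\section{Evolution under a train of kicks}\label{secKicks}

We derive Eqs.~\eqref{eqClosure} and \eqref{eqCouplings} of the main text. We work in the interaction picture of the undriven motion. There $(q,p)$ evolves from time $t'$ to time $t$ by a real symplectic matrix $\Xi(t,t')$. For constant $V$, with $\hat\nu=(\omega^2+2\omega V)^{1/2}$,
\begin{equation}
\Xi(t,0)=\begin{pmatrix}\cos\hat\nu t&\omega\hat\nu^{-1}\sin\hat\nu t\\-\omega^{-1}\hat\nu\sin\hat\nu t&\cos\hat\nu t\end{pmatrix}.\label{eqXi}
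\end{equation}
If $G(t,t')$ is the upper right block of $\Xi(t,t')$, then $[q_n(t),q_m(t')]=-iG_{n,m}(t,t')$. These commutators are numbers, and all the spin operators commute. Hence the Magnus series ends at second order, and the evolution is
\begin{equation}
\exp\Big(-i\int g(t)\sum_n\sx{n}q_n(t)\,dt\Big)\,U,\qquad
J=\frac14\iint_{t>t'}g(t)g(t')\left[G(t,t')+G(t,t')^T\right]dt\,dt',\label{eqMagnus}
\end{equation}
with $U$ given by Eq.~\eqref{eqU}. We call a pulse \emph{closed} if the first exponent vanishes. It then applies $U$ to the spins, whatever the state of motion. The couplings of consecutive closed pulses add, since their cross term is proportional to the commutator of their first exponents.

Consider a window starting at time $t_0$, and write $Q=O^Tq$ and $P=O^Tp$. Its contribution to the first exponent is
\begin{equation}
-i\sum_jS_j\Big[\mathrm{Re}\,b_j\;Q_j(t_0)+\frac{\omega}{\nu_j}\,\mathrm{Im}\,b_j\;P_j(t_0)\Big],\qquad
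b_j=\int_{t_0}^{t_0+\tau_1}g(t)\,e^{i\nu_j(t-t_0)}dt.\label{eqKick}
\end{equation}
We use the Montgomery-Vaughan inequality \cite{mv}: for real frequencies $\mu_s$ separated by at least $\delta$,
\begin{equation}
\int_0^{\tau_1}\Big|\sum_sa_se^{i\mu_st}\Big|^2dt\ge\Big(\tau_1-\frac{2\pi}{\delta}\Big)\sum_s|a_s|^2.
\end{equation}
Thus the Gram matrix of the $2N$ functions $e^{\pm i\nu_jt}$ is at least $\tau_1/2$. For any $b\in\mathbb{C}^N$ we take $g$ to be the combination of these functions whose overlaps are $b_j$ and $b_j^*$. By uniqueness it is real, and it depends real-linearly on $b$.

Since $G$ is diagonal in the mode basis within a window, the window by itself contributes only diagonal phases $\phi_j$ to $\tilde J$. With $r=\max_j\max(\nu_j/\omega,\omega/\nu_j)$ and $|b|$ the Euclidean norm, we have
\begin{equation}
\int g^2dt\le\frac{4|b|^2}{\tau_1},\qquad|\phi_j|\le\frac r4\Big(\int|g|\,dt\Big)^2\le r|b|^2.\label{eqWindow}
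\end{equation}

Now apply real kicks $b_{j,l}$ in the windows starting at $l\tau$. The first exponent is $-i\sum_{j,l}b_{j,l}S_jQ_j(l\tau)$. As $Q_j(l\tau)$ is the $j$th entry of $\M^l(Q(0),P(0))$, Eq.~\eqref{eqClosure} makes it vanish. Next, $[Q_j(l\tau),Q_k(l'\tau)]=-iG^{(l-l')}_{j,k}$ for $l\ge l'$. Pairs of distinct windows therefore contribute
\begin{equation}
\tilde J^{\,\rm pairs}_{j,k}=\frac14\sum_{l>l'}\Big[b_{j,l}b_{k,l'}G^{(l-l')}_{j,k}+b_{k,l}b_{j,l'}G^{(l-l')}_{k,j}\Big].\label{eqPairs}
\end{equation}
This holds whether or not the train is closed. If it is closed, then $\sum_{l,l'}b_{j,l}b_{k,l'}[Q_j(l\tau),Q_k(l'\tau)]=0$. This says that the two sums in Eq.~\eqref{eqPairs} are equal, which gives Eq.~\eqref{eqCouplings}.

\section{Exact design of the mode-dependent phases}\label{secHold}

We show that, with $u$ held at its window value, a closed pulse adds any prescribed phases $\Phi_j$ to the diagonal of $\tilde J$ and leaves the other entries unchanged. It uses $4w$ windows, for any integer $w\ge8r^2N$, and its energy is at most $4\Phi_*/\tau_1$, with $\Phi_*=\max_j|\Phi_j|$. We may assume $\Phi_*>0$.

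The trap is now static, so we refer all kicks in Eq.~\eqref{eqKick} to a common time $t_0$. This only rotates the phases of the $b_j$, and Eq.~\eqref{eqWindow} still holds. By Eq.~\eqref{eqMagnus}, a kick $b'$ followed by a kick $b$ adds the cross term $(\omega/2\nu_j)\,\mathrm{Im}(b_jb_j'^*)$ to $\tilde J_{j,j}$.

We trace a rectangle in each mode, with $w$ kicks on each side. The kicks are $b_j=\alpha$, $iy_j$, $-\alpha$ and $-iy_j$ in turn, where $y$ is real and $w^2\alpha^2=2r\Phi_*$. The pulse is closed, and adds the phases
\begin{equation}
\frac{\omega}{\nu_j}w^2\alpha\,y_j+\phi_j(y).
\end{equation}
Here $\phi_j(y)$ collects the single-window phases, and is a constant plus a quadratic form in $y$. On the cube $\|y\|_\infty\le\alpha$, Eq.~\eqref{eqWindow} gives
\begin{equation}
|\phi_j(y)|\le4wrN\alpha^2\le\Phi_*,\qquad|\phi_j(y)-\phi_j(y')|\le4wrN\alpha\|y-y'\|_\infty.
\end{equation}
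Hence the map $y_j\mapsto\nu_j[\Phi_j-\phi_j(y)]/(\omega w^2\alpha)$ preserves the cube, and has Lipschitz constant at most $4r^2N/w\le1/2$. Its fixed point gives the desired phases. The energy is at most $16wN\alpha^2/\tau_1\le4\Phi_*/\tau_1$. This completes the proof of the first result.

\section{Mode mixing by a generic square wave}

We show that $G^{(1)}_{j,k}\ne0$, for $j\ne k$, in the two cases described in the main text.

First let the window have $V=-\kappa L+u_0D$. Since the $\zeta_n$ are distinct, its eigenvalues are distinct for large $u_0$. The discriminant is a polynomial in $u_0$, so they are distinct for all but finitely many $u_0$. By Rellich's theorem \cite{kato}, the orthonormal eigenvectors of a real symmetric matrix that depends analytically on one real parameter can be chosen analytic on the whole real line. As $u_0\to\infty$ they tend, up to signs, to distinct coordinate vectors. All off-diagonal entries of $L$ are nonzero, so the analytic functions $(O^TLO)_{j,k}$ do not vanish identically. Their zeros form a discrete set.

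Fix $u_0$ outside these exceptional sets. The entry $G^{(1)}_{j,k}$ is an entire function of $(\tau_1,\tau_2)$. At $\tau_1=0$, Eq.~\eqref{eqXi} gives
\begin{equation}
G^{(1)}_{j,k}=\tfrac13\,\omega^2\kappa\,\tau_2^3\,(O^TLO)_{j,k}+\Ord(\tau_2^5).
\end{equation}
So this function is not identically zero, and its zero set has measure zero. In particular, almost all pairs with $\tau_1\ge4\pi/\delta$ are admissible.

Next let the window have $u=0$ and the dark interval $u=u_0$. Now $O$ is fixed, and $G^{(1)}_{j,k}$ is entire in $(u_0,\tau_1,\tau_2)$. At $\tau_1=0$, the coefficient of $u_0^s\tau_2^{2s+1}$ is a nonzero multiple of $\sum_n\zeta_n^sO_j^{(n)}O_k^{(n)}$. The Vandermonde matrix of the $\zeta_n$ is invertible. Hence these sums vanish for all $s$ only if $O_j^{(n)}O_k^{(n)}=0$ for every ion $n$, which is excluded by assumption.

\section{Phonon propagation under an echoed gradient}\label{secEcho}

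We define the modulation used for the second result, and compute $O$ and $\M$. In this section and the next, $\epsilon$ is a sufficiently small universal constant. The constants in $C$ and $\Ord(\cdot)$ are universal, and do not depend on $\epsilon$ until we say so. We assume $Z^2\kappa\le\epsilon^4\omega$, and set
\begin{equation}
\Delta=\kappa/\epsilon^2,\qquad\tau_1=8\pi/\Delta,\qquad\tau=2\tau_1+\tau_2.
\end{equation}
Each period consists of $u=\Delta$ for a time $\tau_1$ (the window), $u=-\Delta$ for a time $\tau_1$, and $u=0$ for a time $\tau_2$. We choose $\tau_2\in[\epsilon/\kappa,\epsilon/\kappa+2\pi/\omega)$ such that $e^{-i\omega\tau}=e^{i\epsilon}$.

To control distant entries we use a norm of Jaffard's type \cite{jaffard},
\begin{equation}
\|A\|=\max_{n,m}\rho_{n,m}^3|A_{n,m}|,\qquad\rho_{n,m}=1+|\zeta_n-\zeta_m|.
\end{equation}
The $\zeta_n$ are at least $1$ apart, so $\sum_m\rho_{n,m}^{-3}<1.41$. For any $s$, one of $\rho_{n,s}$ and $\rho_{s,m}$ is at least $\rho_{n,m}/2$. It follows that $\|AB\|\le23\|A\|\|B\|$, and that the spectral norm obeys $\|A\|_2\le1.41\|A\|$. Multiplication by a diagonal unitary preserves $\|\cdot\|$, and we have $\|L\|\le8$ and $\|D\|\le Z$. For $2N\times2N$ matrices we take the largest norm of the four blocks. All matrix error terms refer to this norm.

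We start with the modes of the window, which diagonalize $D-\epsilon^2L$. We look for eigenvectors as the columns of $I+Y$, where $Y$ has zero diagonal. With $A=L(I+Y)$, the eigenvalue equations read
\begin{equation}
\Lambda_j=\zeta_j-\epsilon^2A_{j,j},\qquad Y_{n,j}=\epsilon^2\,\frac{A_{n,j}-Y_{n,j}A_{j,j}}{\zeta_n-\zeta_j}\quad(n\ne j).
\end{equation}
On the ball $\|Y\|\le1$, the right-hand side of the second equation has norm and Lipschitz constant $\Ord(\epsilon^2)$, so it has a fixed point. The eigenvalues $\Lambda_j=\zeta_j+\Ord(\epsilon^2)$ are distinct, and so the columns are orthogonal. Normalizing them, and using the denominator once more, we find
\begin{equation}
O=I+\Ord(\epsilon^2),\qquad|O_j^{(n)}|\le C\epsilon^2\rho_{n,j}^{-4}\quad(n\ne j).\label{eqO}
\end{equation}
We have $\nu_j^2=\omega^2+2\omega\Delta\Lambda_j$ and $Z\Delta\le\epsilon^2\omega$. Thus $\delta\ge\Delta/2$ and $r\le2$, so the window is long enough and we may take $w=32N$.

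Next we compute $\M$. In the first two stages $\|V\|\le2Z\Delta$, so $\|V\|/\omega=\Ord(\epsilon^2)$ and $\|V\|^2/\omega=\Ord(\kappa)$. The binomial series gives $\hat\nu=\omega\pm\Delta D+\Ord(\kappa)$. Since $\kappa\tau_1=8\pi\epsilon^2$, the Dyson series about the diagonal part gives
\begin{equation}
e^{-i\hat\nu\tau_1}=e^{-i(\omega\pm\Delta D)\tau_1}+\Ord(\epsilon^2).
\end{equation}
In the third stage $\hat\nu=\omega-\kappa L+\Ord(\kappa^2/\omega)$, so $e^{-i\hat\nu\tau_2}=e^{-i\omega\tau_2}(I+i\epsilon L)+\Ord(\epsilon^2)$.

In all three stages $(\hat\nu/\omega)^{\pm1}=I+\Ord(\epsilon^2)$. Hence Eq.~\eqref{eqXi} equals the map $q+ip\mapsto e^{-i\hat\nu t}(q+ip)$ up to $\Ord(\epsilon^2)$. The gradient phases cancel in the product of the three maps, which is $I+i\epsilon(I+L)+\Ord(\epsilon^2)$. By Eq.~\eqref{eqO}, passing to the mode basis does not change this estimate, and we obtain
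\begin{equation}
\M=I+\epsilon\begin{pmatrix}0&-(I+L)\\I+L&0\end{pmatrix}+\Ord(\epsilon^2).\label{eqM}
\end{equation}

Finally, we prove stability by Krein's argument \cite{krein}. Let $\mathbb{J}=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Since $\M^T\mathbb{J}\M=\mathbb{J}$, the quadratic form $\xi^T\mathbb{J}\M\xi$ is invariant under $\xi\mapsto\M\xi$. The matrix $L$ is a graph Laplacian, so it is positive semidefinite. By Eq.~\eqref{eqM} the form therefore lies between $\epsilon|\xi|^2/2$ and $C\epsilon|\xi|^2$. It follows that
\begin{equation}
\|\M^l\|_2\le C\quad\text{for all }l\in\mathbb{Z}.\label{eqStable}
\end{equation}
Thus $\M$ is diagonalizable with unimodular eigenvalues $e^{i\theta}$, and Eq.~\eqref{eqM} gives $|\theta|\le C\epsilon$.

\section{Kick pattern design and resource estimate}

We construct the drive and prove Eq.~\eqref{eqCost}. We identify a sequence of kicks $c_l$ with the Laurent polynomial $c(z)=\sum_lc_lz^l$. Its Euclidean norm equals the root-mean-square of $c(z)$ on the unit circle.

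Our elementary pattern is $c(z)=(1-z)^h/\binom{2h}{h}^{1/2}$, which has unit norm. The order $h\ge1$ is chosen below. Applying $c$ to all modes yields, by Eq.~\eqref{eqPairs}, the symmetric matrix
\begin{equation}
R=\frac14\sum_{l>l'}c_lc_{l'}\left[G^{(l-l')}+G^{(l-l')T}\right].
\end{equation}
To evaluate it, let $a^{(h)}_s=(-1)^s\binom{2h}{h+s}$ be the autocorrelation of the coefficients of $(1-z)^h$, and put $\varphi_h(z)=\sum_{s\ge1}a^{(h)}_sz^s$. The recursion $a^{(h)}_s=2a^{(h-1)}_s-a^{(h-1)}_{s-1}-a^{(h-1)}_{s+1}$ gives
\begin{equation}
\varphi_h(z)=a_1^{(h-1)}-a_0^{(h-1)}z-\frac{(z-1)^2}{z}\,\varphi_{h-1}(z),\qquad\varphi_0=0.
\end{equation}
We set $z=\M$ and iterate. By Eq.~\eqref{eqM}, $(\M-I)^2\M^{-1}=\Ord(\epsilon^2)$. Also $|a_1^{(i)}|\le a_0^{(i)}\le a_0^{(h-1)}$ for $i<h$. Summing a geometric series, we find
\begin{equation}
\varphi_h(\M)=a_1^{(h-1)}I-a_0^{(h-1)}\left[\M+\Ord(\epsilon^2)\right],
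\end{equation}
uniformly in $h$. The matrix $2R$ is the symmetrized upper right block of $\varphi_h(\M)/a_0^{(h)}$. The ratio $\gamma=a_0^{(h-1)}/a_0^{(h)}=h/(4h-2)$ lies in $(1/4,1/2]$. Since $|L_{j,k}|\ge\rho_{j,k}^{-3}$ for $j\ne k$, we conclude that
\begin{equation}
R=\frac\gamma2\left[\epsilon(I+L)+\Ord(\epsilon^2)\right],\qquad|R_{j,k}|\ge\frac{\epsilon}{16\rho_{j,k}^3}\quad(j\ne k).\label{eqR}
\end{equation}

The pattern $c$ is nearly closed, since $\|c(\M^{\pm1})\|_2\le(C\epsilon)^h\le(2/3)^h$. To close it exactly we use the filter
\begin{equation}
F(z)=\prod_\theta\left\{1-\left[\frac{(1+ze^{-i\theta})(1+z^{-1}e^{i\theta})}{4}\right]^h\right\},
\end{equation}
with the product over the $2N$ eigenphases of $\M$. Their multiset is symmetric under $\theta\mapsto-\theta$, so $F$ has real coefficients. Its powers of $z$ lie between $-2Nh$ and $2Nh$. It vanishes at each eigenvalue, and hence $F(\M)=0$.

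At $z=e^{i\mu}$ the factors of $F$ are $1-\cos^{2h}\frac{\mu-\theta}{2}$. Thus $0\le F\le1$ and $1-F\le\sum_\theta\cos^{2h}\frac{\mu-\theta}{2}$. We use the bounds
\begin{equation}
\Big|\sin\frac\mu2\,\cos\frac{\mu-\theta}{2}\Big|\le\frac12+\frac{|\theta|}{4}\le\frac23,\qquad\binom{2h}{h}\ge\frac{4^h}{2h+1},
\end{equation}
and obtain, on the whole unit circle,
\begin{equation}
|(1-F)c|\le\lambda\equiv2N\sqrt{2h+1}\,(2/3)^h.\label{eqLambda}
\end{equation}

Let $B$ be a real $N\times N$ matrix with columns $B_j$. Up to a common delay, we give mode $j$ the kicks
\begin{equation}
b_j(z)=F(z)\,b_j^0(z),\qquad b_j^0(z)=c(z)\sum_{a=1}^NB_{a,j}\,z^{a(h+1)}.
\end{equation}
This train is exactly closed and spans at most $6Nh$ periods. The $N$ patterns in $b_j^0$ are disjoint in time. The Euclidean norms therefore obey $|b_j|\le|b_j^0|=|B_j|$ and, by Eq.~\eqref{eqLambda}, $|b_j-b_j^0|\le\lambda|B_j|$.

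By Eq.~\eqref{eqStable}, the bilinear form in Eq.~\eqref{eqPairs} has norm at most $CNh$ on such trains. Replacing $b$ by $b^0$ thus changes it by at most $CNh\lambda|B_j||B_k|$. For $b^0$, the terms within each pattern sum to $R_{j,k}(B^TB)_{j,k}$. Two different patterns, $a>a'$, are coupled by entries of $\M^{(a-a')(h+1)}c(\M)c(\M^{-1})$, whose spectral norm is at most $C\lambda$. Altogether,
\begin{equation}
\tilde J^{\,\rm pairs}_{j,k}=R_{j,k}(B^TB)_{j,k}+E_{j,k}(B_j,B_k),\qquad|E_{j,k}(x,y)|\le CNh\lambda\,|x||y|,\label{eqE}
\end{equation}
where the $E_{j,k}$ are bilinear and $E_{j,k}(x,y)=E_{k,j}(y,x)$.

We now fix $\epsilon$, and allow constants to depend on it. Since $N\le Z$ and $\rho_{j,k}\le Z$, we can choose $h=\lceil C\ln Z\rceil$ such that
\begin{equation}
|E_{j,k}(x,y)|\le\frac{\epsilon\,|x||y|}{1600\,NZ^3},\qquad\text{and hence}\qquad\left|\frac{E_{j,k}(x,y)}{R_{j,k}}\right|\le\frac{|x||y|}{100N}\quad(j\ne k).\label{eqSmall}
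\end{equation}

It remains to solve for $B$. Given a target $J$, whose irrelevant diagonal we set to zero, let $\Gamma_{j,k}=(O^TJO)_{j,k}/R_{j,k}$ for $j\ne k$ and $\Gamma_{j,j}=0$. Denote by $\|\cdot\|_{\rm r}$ the largest absolute row sum. If $\Gamma=0$ we take $B=0$. Otherwise we put $B=\beta(I+X)$, with $\beta^2=4\|\Gamma\|_{\rm r}$ and $X$ symmetric with zero diagonal. The off-diagonal entries match the target precisely when
\begin{equation}
X_{j,k}=\frac12\left[\frac{\Gamma_{j,k}}{\beta^2}-(X^2)_{j,k}-\frac{E_{j,k}\big((I+X)_j,(I+X)_k\big)}{R_{j,k}}\right]\quad(j\ne k).
\end{equation}
On the ball $\|X\|_{\rm r}\le1/4$, the columns of $I+X$ have Euclidean norm at most $5/4$. The right-hand side then has norm at most $\frac12(\frac14+\frac1{16}+\frac1{64})<\frac14$, and Lipschitz constant at most $\frac12(\frac12+\frac1{40})<1$. Iteration thus converges geometrically to an exact solution. By Eq.~\eqref{eqWindow}, the energy of the train is at most
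\begin{equation}
\frac{4}{\tau_1}\sum_j|B_j|^2\le\frac{25N\|\Gamma\|_{\rm r}}{\tau_1}.\label{eqEnergy}
\end{equation}

To bound $\Gamma$, note from Eq.~\eqref{eqO} that the row and column sums of $|O_j^{(n)}|$ are at most $C$, and those of $\rho_{n,j}^3|O_j^{(n)}|$ are at most $C\ln N$. With Eq.~\eqref{eqR} and $\rho_{j,k}^3\le9(\rho_{j,n}^3+\rho_{n,m}^3+\rho_{m,k}^3)$, this gives
\begin{equation}
\|\Gamma\|_{\rm r}\le C\max_j\sum_{k,n,m}\rho_{j,k}^3\,|O_j^{(n)}|\,|J_{n,m}|\,|O_k^{(m)}|\le C\,W(J).
\end{equation}

The train also leaves phases on the diagonal of $\tilde J$. Pairs of windows contribute at most $C\beta^2$, by Eqs.~\eqref{eqR}, \eqref{eqE} and \eqref{eqSmall}. Single windows contribute at most $r\sum_k|B_k|^2\le CN\beta^2$. The target's own diagonal obeys $|(O^TJO)_{j,j}|\le\|J\|_2\le W(J)$. The hold of Sec.~\ref{secHold} therefore has to supply phases with $\Phi_*\le CNW(J)$, which costs an energy of at most $CNW(J)/\tau_1$.

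Adding this to Eq.~\eqref{eqEnergy}, and using $1/\tau_1\le C\kappa$, gives the energy bound in Eq.~\eqref{eqCost}. The total duration is $T=6Nh\tau+128N\tau_1$, which is of order $N\ln Z/\kappa$. Neither $T$ nor $u(t)$ depends on $J$. This proves the second result.

\section{Chain length in a harmonic trap}

We show that $Z\le N^{5/2}$ for harmonic axial confinement, so that the bounds in Eq.~\eqref{eqCost} are polynomial in $N$. In the natural length unit of the trap \cite{james}, summing the force balance over the ions $m>k$ gives
\begin{equation}
\sum_{m>k}z_m=\sum_{n\le k<m}(z_m-z_n)^{-2},\qquad1\le k<N.
\end{equation}
The chain is mirror symmetric, so the left-hand side lies between $z_N$ and $Nz_N$. With $d_k=z_{k+1}-z_k$, the right-hand side lies between $d_k^{-2}$ and $N^2d_k^{-2}/4$. Hence $(Nz_N)^{-1/2}\le d_k\le Nz_N^{-1/2}/2$. Every spacing is thus at most $N^{3/2}d/2$, and $Z\le1+(N-1)N^{3/2}/2\le N^{5/2}$.

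\end{document}
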